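# The Approximability of Accumulative Broadcast and Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *minimum energy accumulative broadcast* problem in an $n$-node wireless network with arbitrary channel gains, where a node decodes once the energy it has collected from all earlier transmissions reaches a threshold. The same problem describes *minimum delay broadcast* with rateless codes. It has been known to be NP-hard since 2004, and we determine its approximability. We first show that a greedy algorithm which never uses accumulation has approximation ratio $(2+o(1))\ln^2 n$. We then show that, under the Gap Exponential Time Hypothesis, no polynomial time algorithm has ratio $o(\log^2 n)$, even for symmetric gains. For a single destination, shortest path routing has ratio $(1+o(1))\ln n$, and the same hypothesis rules out $o(\log n/\log\log n)$. Unconditionally, the largest factor that accumulation can save is $\Theta(\log^2 n)$ for broadcast and $(1+o(1))\ln n$ for routing.

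## I. Introduction

A wireless transmission is overheard by many nodes that cannot decode it. If they store what they hear and combine it with later transmissions, a message can be spread with less energy or in less time. Maric and Yates [1] formulated the resulting accumulative broadcast problem (see also [2]). They showed that it is a linear program once the decoding order is fixed, proved that choosing the order is NP-hard, and proposed a heuristic. The single destination version was introduced in [3], where shortest paths are shown to lose an unbounded factor. That work also gives hardness results, which to our knowledge use a cap on the energy of each node. Routing with rateless codes was studied in [4], and exponential time exact algorithms for routing and broadcast were given in [5].

Performance guarantees have been obtained in other models. For planar networks with distance-based path loss, accumulation saves at most a constant factor when the path loss exponent exceeds two, and at most a logarithmic factor when it equals two [6]. For *memoryless* receivers, which combine only simultaneous transmissions, [7] proves $\Omega(\log n)$ hardness under a deadline of three or more slots. It also reports the ratio $O(n^\epsilon)$, and $O(\log^2 n)$ for a fixed deadline. For the original problem with arbitrary gains, we know of neither a polylogarithmic guarantee nor a superlogarithmic lower bound.

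We show that the best ratio for broadcast is of order $\log^2 n$. The algorithm is a version of the spider greedy method [8], [9] for non-cooperative networks, and its dual solution is built as in [10]. The new step is a truncation argument that compares this dual with the *accumulative* optimum. The matching lower bound is our main result. It applies parallel repetition [11] with unordered questions, as in [12], and uses geometrically spaced scales, as in the hardness of unique coverage [13]. For routing we adapt a biclique argument used in Gap-ETH reductions [14], and our bounds differ by a factor $\log\log n$.

Section II states the two problems. Sections III and IV treat broadcast and routing, Section V gives extremal examples, and Section VI concludes. The longer proofs are in the appendices.

*Notation:* $\log$ has base two, $H_m=\sum_{i=1}^m1/i$, and $(x)_+=\max\{x,0\}$.

## II. System Model and Problem Statement

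The network has a set $V$ of $n$ nodes, a source $s$, and a nonempty set $\mathcal D\subseteq V\setminus\{s\}$ of destinations. The gain from $i$ to $j$ is a rational number $h_{ij}\ge0$, normalized so that the decoding threshold is one. A power vector $\mathbf p\ge0$ is *feasible* if there is a sequence of distinct nodes, starting with $s$ and containing $\mathcal D$, in which every $j\ne s$ satisfies

$$\sum_{i\text{ before }j}h_{ij}\,p_i\ge1. \tag{1}$$

We assume that a feasible vector exists, and consider

$$\boxed{\text{(P1)}\quad \min\ \textstyle\sum_ip_i\quad\text{s. to }\ \mathbf p\text{ feasible for }\mathcal D=V\setminus\{s\}}$$

$$\boxed{\text{(P2)}\quad \min\ \textstyle\sum_ip_i\quad\text{s. to }\ \mathbf p\text{ feasible for }\mathcal D=\{d\}.}$$

The optimal value is denoted by OPT. If $h_{ij}$ is a link rate divided by the message length and $p_i$ is a transmission time, these are the minimum delay problems of [5].

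Let $c_{ij}=1/h_{ij}\in(0,\infty]$, and let $\mathrm{dist}(i,j)$ be the directed distance under these lengths. Transmitting alone with power $\rho$, node $i$ reaches
$$B(i,\rho)=\{i\}\cup\{j:c_{ij}\le\rho\}.$$
We call $\mathbf p$ *direct* if every destination is reachable from $s$ along arcs $(i,j)$ with $p_i\ge c_{ij}$. Direct vectors are feasible and need no accumulation.

Our lower bounds start from 3-CNF formulas with $N$ clauses. By padding, we may assume that each clause has three distinct variables. A formula is *$\gamma$-unsatisfiable* if every assignment violates at least $\gamma N$ clauses. We use the randomized versions of two standard hypotheses.

- **ETH** [15]. For some $\zeta>0$, satisfiability cannot be decided in time $O(2^{\zeta N})$.
- **Gap-ETH** [12], [16]. For some $\gamma,\zeta>0$, satisfiable and $\gamma$-unsatisfiable formulas cannot be distinguished in time $O(2^{\zeta N})$.

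Results quoted from the literature are stated as lemmas, and ours as propositions.

## III. Minimizing the Broadcast Cost

### A. Greedy Algorithm

A *cut* is a set $S\subseteq V\setminus\{s\}$ that contains a destination. Nonnegative weights $y_S$ on the cuts form a *packing* if

$$\sum_{S:\ i\notin S,\ S\cap B(i,\rho)\neq\emptyset}y_S\le\rho\qquad\text{for all } i\in V,\ \rho\ge0. \tag{2}$$

Packings are the usual lower bounds for direct vectors. They also bound the accumulative optimum, with a logarithmic loss. Let $\lambda_n\ge1$ be the solution of $\lambda=1+\ln(n\lambda)$, so that $\lambda_n=\ln n+\ln\ln n+O(1)$.

**Proposition 1.** *Every packing satisfies $\sum_Sy_S\le\lambda_n\,\mathrm{OPT}$.*

*Proof:* See Appendix A.

The algorithm keeps a set $\mathcal H$ of *heads*. Every node $j$ has an *owner* $o(j)\in\mathcal H\cup\{s\}$ from which it is directly reachable. Define
$$a_v(i,\rho)=\min_{j\in B(i,\rho)}\mathrm{dist}(j,v).$$
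A *spider* is a triple $(i,\rho,X)$ with $\rho\ge0$, $X\subseteq\mathcal H$ and $X\setminus\{o(i)\}\neq\emptyset$. Its *cost* is $\rho+\sum_{v\in X}a_v(i,\rho)$, and its *density* is its cost divided by $|X|$.

> **Algorithm 1:** (P1). Input the gains and the source. Output a direct vector $\mathbf p$.
>
> Initialize $\mathbf p=0$, $\mathcal H=V\setminus\{s\}$, and $o(j)=j$ for all $j$. While $\mathcal H\ne\emptyset$:
>
> 1. Find a spider $(i,\rho,X)$ of minimum density.
> 2. Add $\rho$ to $p_i$. For each $v\in X$, take a shortest path from $B(i,\rho)$ to $v$, and add $c_{jj'}$ to $p_j$ for each of its arcs $(j,j')$.
> 3. Remove $X\setminus\{o(i)\}$ from $\mathcal H$, and reassign the nodes owned by these heads to $o(i)$.

Step 1 takes polynomial time. Only $\rho=0$ and the finite values $\rho=c_{ij}$ matter. For given $i$, $\rho$ and $|X|$, it is best to take the heads with the smallest $a_v$, omitting $o(i)$ when $|X|=1$.

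**Proposition 2.** *Algorithm 1 returns a direct vector of cost at most*
$$2H_{n-1}\lambda_n\,\mathrm{OPT}=(2+o(1))\ln^2n\cdot\mathrm{OPT}.$$

*Proof:* See Appendix B.

### B. Matching Lower Bound

An algorithm that exploits accumulation might be expected to do better. To rule this out we use the *clause-variable game*. A uniformly random clause is sent to the first prover, who returns one of its seven satisfying assignments. A uniformly random variable of that clause is sent to the second prover, who returns a bit. The provers win if they agree on that variable. For a $\gamma$-unsatisfiable formula they win with probability at most $1-\gamma/3$, so parallel repetition gives the following.

**Lemma 1** [11]. *For each $\gamma>0$ there is $\alpha\in(0,1]$ such that, for every $\gamma$-unsatisfiable formula and every $r$, the provers win all of $r$ independent parallel rounds with probability at most $2^{-\alpha r}$.*

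**Lemma 2** [17]. *For some $\gamma>0$, a polynomial time reduction maps formulas with $N_0$ clauses to formulas with $N_0\log^{O(1)}N_0$ clauses. Satisfiable formulas remain satisfiable, and all others become $\gamma$-unsatisfiable.*

**Proposition 3.** *Fix $\gamma>0$, take $\alpha$ from Lemma 1, and let $N$ be sufficiently large. For an integer $r$ with $\log N\le r\le N$, put*
$$M=\lceil r\log(24N/r)\rceil,\qquad L=\lfloor\alpha r/4\rfloor,\qquad K=\lceil8/\alpha\rceil .$$
*A randomized algorithm running in time $2^{O(M)}$ maps a formula with $N$ clauses to an instance of (P1) with symmetric gains and $2^M\le n\le2^{O(M)}$, such that:*

1. *if the formula is satisfiable, then $\mathrm{OPT}\le2/L$;*
2. *if it is $\gamma$-unsatisfiable, then $\mathrm{OPT}>M/(32K)$ with probability at least $3/4$.*

*Proof:* See Appendix C.

The gap has two sources. A satisfying assignment lets the same power be collected at $L$ different scales. Without one, some receivers can be served only by a single strong transmitter, and providing one for all of them costs a further factor of order $M$.

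**Proposition 4.** *Even for symmetric gains, no randomized polynomial time algorithm approximates (P1) within*

1. *$o(\log^2n)$, assuming Gap-ETH;*
2. *$o(\log^2n/\log\log\log n)$, assuming ETH;*
3. *$\log^{2-\epsilon}n$ for any fixed $\epsilon\in(0,1)$, unless NP has randomized quasi-polynomial time algorithms.*

*Proof:* The two cases of Proposition 3 differ by the factor
$$\frac{ML}{64K}=\Omega\!\left(\frac{\log^2n}{\log(24N/r)}\right). \tag{3}$$
A polynomial time algorithm with a smaller ratio distinguishes them in time $2^{O(M)}$.

For 1), take $r=\lceil\epsilon N\rceil$. The time is $2^{O(\epsilon\log(24/\epsilon)N)}$, which is below $2^{\zeta N}$ for a small enough constant $\epsilon$. For that $\epsilon$, the factor (3) is $\Omega(\log^2n)$.

For 2), apply Lemma 2, repeating the clause list if necessary so that $N\ge N_0$, and take $r=\lceil N_0/\log N_0\rceil$. Then $\log(24N/r)=O(\log\log N_0)=O(\log\log\log n)$ and $M=o(N_0)$.

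For 3), apply Lemma 2 in the same way and take $r=\lceil\log^{2/\epsilon}N\rceil$. The time is quasi-polynomial, and $\log(24N/r)=O(\log^{\epsilon/2}n)$. ∎

**Remark 1:** Both bounds extend to the memoryless energy accumulation model of [7]. A memoryless schedule gives a feasible vector of the same cost, and a direct vector needs no memory. Hence Proposition 2 holds there when no deadline is imposed. The cheap schedule in Appendix C is memoryless and uses three slots, so Proposition 4 holds for every deadline of three or more slots.

## IV. Minimizing the Routing Cost

### A. Shortest Path Routing

**Proposition 5.** *For (P2), $\mathrm{dist}(s,d)\le\lambda_n\,\mathrm{OPT}$.*

*Proof:* Weight the cuts $S_\tau=\{j:\mathrm{dist}(j,d)\le\tau\}$ by Lebesgue measure on $0\le\tau<\mathrm{dist}(s,d)$. The cut $S_\tau$ is counted in (2) only if $a_d(i,\rho)\le\tau<\mathrm{dist}(i,d)$. By the triangle inequality this interval has length at most $\rho$. The weights therefore form a packing, and Proposition 1 applies. ∎

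### B. Lower Bound

**Proposition 6.** *Assuming Gap-ETH, no randomized polynomial time algorithm approximates (P2) within $o(\log n/\log\log n)$, even for symmetric gains.*

*Proof:* See Appendix D.

## V. Extremal Examples

Propositions 2 and 5 also bound the factor that accumulation can save over direct transmission. Two networks with symmetric gains show that these bounds are tight, with no complexity assumption.

*Example 1 (routing):* Take nodes $0,\dots,n-1$ with $s=0$, $d=n-1$ and $h_{ij}=1/|i-j|$. A direct vector costs at least $n-1$. The powers $p_i=1/H_{i+1}$ are feasible, since node $j$ collects at least $\sum_{i<j}1/((j-i)H_j)=1$. They cost $(1+o(1))n/\ln n$, so the largest saving for routing is $(1+o(1))\ln n$.

*Example 2 (broadcast):* We combine harmonic gains with the standard integrality gap example for set cover. Let $T=2^m$. The source has gain one to each relay $(i,z)\in\mathbb Z_T\times\mathbb F_2^m$. The receivers are the pairs $(j,y)\in\mathbb Z_T\times(\mathbb F_2^m\setminus\{0\})$. Let $\Delta(i,j)\in\{1,\dots,T\}$ be congruent to $j-i$ modulo $T$. Relay $(i,z)$ and receiver $(j,y)$ have gain $1/\Delta(i,j)$ if $\langle y,z\rangle=1$. All other gains are zero.

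Power $2/(TH_T)$ at every relay serves all receivers, so $\mathrm{OPT}\le1+2T/H_T$. In a direct vector, for each $j$ the labels $z$ of the relays with power at least $\Delta(i,j)$ must span $\mathbb F_2^m$. A relay of power $p$ qualifies for at most $p$ values of $j$, so the cost is at least $mT$. Since $n\le2T^2$, the saving is $\Omega(\log^2n)$.

## VI. Conclusions and Future Work

Accumulation can reduce the cost of broadcast by a factor of order $\log^2n$. Under Gap-ETH, however, no efficient algorithm has a worst-case guarantee of smaller order than a greedy algorithm that ignores it. For routing we proved the same conclusion only up to a factor $\log\log n$. It remains open to remove this factor, to find the best constant for broadcast, and to base the lower bounds on $\mathrm P\ne\mathrm{NP}$.

## Appendix A: Proof of Proposition 1

Let $\mathbf p$ be optimal, $P=\sum_ip_i$ and $Y=\sum_Sy_S$. We may assume $Y>P$. Put $h_i(S)=\max_{j\in S}h_{ij}$. Applying (1) to the first node of a cut $S$ in the decoding sequence gives $\sum_{i\notin S}p_ih_i(S)\ge1$. This remains true when each term is truncated at one, so
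$$Y\le\sum_i\sum_{S\not\ni i}y_S\min\{1,p_ih_i(S)\}
=\int_0^1\sum_i\ \sum_{S\not\ni i:\ p_ih_i(S)\ge\theta}y_S\;d\theta .$$
Every cut in the inner sum meets $B(i,p_i/\theta)$. By (2), that sum is at most $\min\{Y,p_i/\theta\}$. Hence
$$Y\le\int_0^1\min\{nY,P/\theta\}\,d\theta=P\,\bigl(1+\ln(nY/P)\bigr).$$
Since $x-\ln x$ increases for $x\ge1$, it follows that $Y/P\le\lambda_n$. ∎

## Appendix B: Proof of Proposition 2

After Step 2, every $v\in X$ is directly reachable from $i$, and hence from $o(i)$. Step 3 therefore preserves the property required of owners. It removes at least one head, so the algorithm ends with a direct vector.

Consider an iteration with $m$ heads and minimum density $t$. For each $v\in\mathcal H$, weight the sets
$$S_{v,\tau}=\{j:\mathrm{dist}(j,v)\le\tau\}$$
by Lebesgue measure on $0\le\tau<t$. These sets are cuts, because the spider $(s,0,\{v\})$ shows that $\mathrm{dist}(s,v)\ge t$.

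Fix any $i$ and $\rho$, and write $a_v=a_v(i,\rho)$ and $X=\{v\in\mathcal H:a_v<t\}$. The left side of (2) equals
$$\sum_{v\in X}\bigl(\min\{t,\mathrm{dist}(i,v)\}-a_v\bigr)_+ .$$
If $X\subseteq\{o(i)\}$, this is at most $\rho$ by the triangle inequality. Otherwise $(i,\rho,X)$ is a spider. Its density is at least $t$, which gives $\sum_{v\in X}(t-a_v)\le\rho$. The weights thus form a packing, and Proposition 1 yields $mt\le\lambda_n\mathrm{OPT}$.

If the iteration removes $m'$ heads, the chosen spider has at most $m'+1\le2m'$ heads. Its cost is at most
$$2m't\le2\lambda_n\mathrm{OPT}\cdot\frac{m'}{m}\le2\lambda_n\mathrm{OPT}\,(H_m-H_{m-m'}).$$
Summing over the iterations proves the claim. ∎

## Appendix C: Proof of Proposition 3

*Construction.* Let $w$ be a tuple of $r$ independent uniform clauses. A *probe* of $w$ is a tuple $v=(v_1,\dots,v_r)$ obtained by choosing one variable from each clause, uniformly and independently. Let $u(v)$ be the multiset of its entries. Let $\mu_u$ be the probability, over both $w$ and $v$, that $u(v)=u$. This is an explicit multinomial probability.

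Create a *relay* $(u,a)$ for each $u$ with $\mu_u>0$ and each assignment $a$ to the variables in $u$. There are at most $3N$ variables, so the number $T$ of relays satisfies
$$T\le2^r\binom{3N+r}{r}\le(8eN/r)^r\le2^M.$$

Put $m_\ell=M2^\ell$ for $\ell=1,\dots,L$. Create $R=2^{M+2}(3T+2)$ independent *clusters*, each as follows.

1. Draw $w$. For each $\ell$, draw $m_\ell$ probes of $w$, said to have *scale* $\ell$. All probes are independent given $w$.
2. Create one node for each of the $7^r$ tuples $b=(b_1,\dots,b_r)$, where $b_k$ is a satisfying assignment of the $k$-th clause of $w$.
3. Say that $a$ *agrees with $b$ on $v$* if $a(v_k)=b_k(v_k)$ for all $k$. For every probe $v$ of scale $\ell$ and every such pair $a,b$, add $1/(m_\ell\mu_{u(v)})$ to the gain between relay $(u(v),a)$ and node $b$.

Finally, let $G=L(R+1)$. Join the source to each relay with gain $G$, and join any two nodes of the same cluster with gain $G$. All other gains are zero. Then $n=1+T+7^rR$ lies between $2^M$ and $2^{O(M)}$, and the construction takes time $2^{O(M)}$.

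*Satisfiable formulas.* Fix a satisfying assignment. The source uses power $1/G$ to inform all relays. For each $u$, the relay labeled by the restriction of the assignment uses power $\mu_u/L$. In each cluster, the node labeled by the assignment collects $1/(m_\ell L)$ from every probe of scale $\ell$, hence one in total. It then informs its cluster with power $1/G$. The cost is $1/L+(R+1)/G=2/L$.

*Unsatisfiable formulas: one cluster.* Suppose the formula is $\gamma$-unsatisfiable, and put $\delta=2^{-\alpha r}$. Fix relay powers $p_{u,a}$ with sum at most $M/(16K)$. Let $\sigma_b$ be the energy that node $b$ of a random cluster collects from all relays. We claim that
$$\Pr\bigl[\max_b\sigma_b<1\bigr]\ge2^{-M-2}. \tag{4}$$

Write $p_u=\sum_ap_{u,a}$ and $x(v)=p_{u(v)}/\mu_{u(v)}$, so that $\mathbb E\,x(v)\le M/(16K)$. Let the second prover answer $v$ according to an assignment $a$ drawn with probability $p_{u(v),a}/p_{u(v)}$, or a fixed one if $p_{u(v)}=0$. Let $\pi_b(v)$ be the probability that this $a$ agrees with $b$ on $v$. Since the first prover may choose $b$ as any function of $w$, Lemma 1 gives
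$$\mathbb E_w\max_b\mathbb E[\pi_b(v)\mid w]\le\delta .$$
By two applications of Markov's inequality, with probability at least $1/2$ the tuple $w$ satisfies
$$\max_b\mathbb E[\pi_b(v)\mid w]\le4\delta,\qquad\mathbb E[Kx(v)\mid w]\le M/4. \tag{5}$$
Fix such a $w$.

Call a probe of scale $\ell$ *heavy* if $Kx(v)>m_\ell$, and let $\theta_\ell$ be the probability of this event. By (5), $\theta_\ell\le1/8$. Since the $m_\ell$ double,
$$\sum_\ell m_\ell\theta_\ell=\mathbb E\Bigl[\sum_{\ell:\ m_\ell<Kx(v)}m_\ell\Bigm|w\Bigr]\le2\,\mathbb E[Kx(v)\mid w]\le M/2 .$$
We have $1-\theta\ge4^{-\theta}$ on $[0,1/2]$. Hence no probe is heavy with probability
$$\prod_\ell(1-\theta_\ell)^{m_\ell}\ge2^{-M}.$$
Condition on this event. The probes remain independent.

Fix $b$. A probe $v$ of scale $\ell$ contributes $Kx(v)\pi_b(v)/m_\ell\le\pi_b(v)\le1$ to $K\sigma_b$. By (5), the conditional mean of this contribution is at most $4\delta/(1-\theta_\ell)\le8\delta$. There are fewer than $M2^{L+1}$ probes, so the conditional mean of $K\sigma_b$ is at most
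$$16\delta M2^L\le16M\,2^{-3\alpha r/4}\le2^{-\alpha r/2}.$$
The last inequality holds for large $N$, because $r\ge\log N$ implies $M=O(r^2)$. The Chernoff bound for independent variables in $[0,1]$ now gives, conditionally,
$$\Pr[K\sigma_b\ge K]\le\bigl(e\,2^{-\alpha r/2}/K\bigr)^K\le2^{-4r}.$$
A union bound over the $7^r$ nodes shows that all $\sigma_b<1$ with conditional probability at least $1/2$. The product of the probabilities $1/2$, $2^{-M}$ and $1/2$ is the bound in (4).

*Unsatisfiable formulas: all power vectors.* Put $C=M/(32K)$. Consider the relay power vectors whose entries are multiples of $C/T$ and sum to at most $2C$. There are $\binom{3T}{T}\le2^{3T}$ of them. By (4), the probability that at least one of them achieves $\max_b\sigma_b\ge1$ in every cluster is at most
$$2^{3T}(1-2^{-M-2})^R\le2^{3T}e^{-3T-2}<1/4 .$$

Now suppose that a feasible vector has cost at most $C$. The first node to decode in each cluster collects energy only from relays, so it has $\sigma_b\ge1$. Rounding the relay powers up to multiples of $C/T$ preserves this property and produces one of the vectors just considered. Thus $\mathrm{OPT}>C$ with probability at least $3/4$. ∎

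## Appendix D: Proof of Proposition 6

*Construction.* Take $\gamma$ from Gap-ETH and a small constant $\epsilon>0$. Put
$$t=\lceil\ln(8/\gamma)/\epsilon\rceil,\qquad k=\lfloor e^{\gamma N/(48t)}\rfloor .$$
For $j=1,\dots,k$, let $\mathcal C_j$ contain each clause independently with probability $\epsilon$. By Chernoff bounds, $|\mathcal C_j|>2\epsilon N$ has probability at most $e^{-\epsilon N/3}$. Also, the union of $t$ given sets misses more than $\gamma N/4$ clauses with probability at most $e^{-\gamma N/24}$. By a union bound, with probability $1-o(1)$ neither event occurs for any choice of indices. We assume this from now on, and abort if some set is too large.

*Level* $j$ has one node for each satisfying assignment of $\mathcal C_j$, defined on the variables of $\mathcal C_j$. Two nodes *agree* if they coincide on their common variables. Nodes on the same level have gain one. Agreeing nodes on levels $i\ne j$ have gain $1/|i-j|$, and all other gains are zero. Choose $s$ on level $1$ and $d$ on level $k$. If a level is empty or $d$ is unreachable, the formula is unsatisfiable and we stop. Otherwise $k\le n\le2^{O(\epsilon N)}$.

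*Satisfiable formulas.* Fix a satisfying assignment, and give its node on level $j<k$ power $1/H_j$. Add unit power at $s$ and at its node on level $k$. As in Example 1, this is feasible, so $\mathrm{OPT}=O(k/\log k)$.

*Unsatisfiable formulas.* If the formula is $\gamma$-unsatisfiable, the following holds.

> $(*)$ There are no two sets of $t$ nodes, each set occupying $t$ distinct levels, such that every node of the first agrees with every node of the second.

Indeed, a variable assigned in both sets would receive the same value from every node that assigns it. These values would satisfy every clause covered by both sets, and so all but $\gamma N/2$ clauses.

Take a feasible vector with total power $P$ and power $P_i$ on level $i$. Put $j_0=1$. Let $v_a$ be the first node in the decoding sequence whose level $j_a$ exceeds $j_{a-1}$, and continue until $j_a=k$. The gaps $g_a=j_a-j_{a-1}$ sum to $k-1$. Node $v_a$ collects its unit of energy from agreeing nodes on levels $i\le j_{a-1}$.

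Let $J=\lceil\log k\rceil$, and let $\Lambda=2^z$ be the smallest power of two with $\Lambda\ge12tJ(4J)^t$. Then $z=O(t\log\log k)$. For a given $a$, a level $i\le j_{a-1}$ has

- type A if $j_a-i\le\Lambda P_i$;
- type B if it is not of type A and $j_a-i<\Lambda g_a$;
- type C otherwise.

Assign to $a$ a type whose levels supply at least $1/3$ to $v_a$. Call $a$ *dense* if, for some integer $D\ge g_a$, the levels in $(j_a-D,j_a]$ carry power at least $D/(6z)$. We bound the sum of the gaps in three cases.

*Type A.* For $x>0$, let $f_i(x)=\min\{1,P_i/x\}$ if $x\le\Lambda P_i$, and $f_i(x)=0$ otherwise. This function is nonincreasing and has integral $P_i(1+\ln\Lambda)$. An index of type A satisfies
$$\frac{g_a}{3}\le\sum_{i\le j_{a-1}}\int_{j_{a-1}}^{j_a}f_i(x-i)\,dx .$$
These gaps therefore sum to at most $3(1+z)P$.

*Dense indices.* Each dense index has a witnessing interval that contains $(j_{a-1},j_a]$. Some subfamily of these intervals has the same union and covers no point more than twice. These gaps therefore sum to at most $12zP$.

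Every index of type B is dense. Its distances lie in $z$ ranges $[D/2,D)$ with $D=2g_a,4g_a,\dots,\Lambda g_a$. One range supplies at least $1/(3z)$, and so carries power at least $D/(6z)$.

*Type C, not dense.* For some $D\in\{2,4,\dots,2^J\}$, the type C levels at distances in $[D/2,D)$ supply at least $1/(3J)$. The set $X_a$ of nodes on these levels that agree with $v_a$ then has power at least $D/(6J)$. Each of these levels has power below $D/\Lambda$, and also $g_a<D/\Lambda$.

Fix $D$ and a block of $D$ consecutive levels. Let $\mathcal A$ be the set of such indices with this $D$ and with $j_a$ in the block, and suppose it is nonempty. The windows $(j_a-D,j_a]$, $a\in\mathcal A$, are covered by the first and the last of them. As no index in $\mathcal A$ is dense, their union has power at most $D/3$.

Draw $t$ nodes independently from this union, with probabilities proportional to power. For each $a\in\mathcal A$, they lie in $X_a$ on distinct levels with probability at least
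$$\left(\frac{D/(6J)-tD/\Lambda}{D/3}\right)^t\ge(4J)^{-t}.$$
By $(*)$, this event holds for fewer than $t$ indices at once. Hence $|\mathcal A|\le t(4J)^t$. There are $J$ values of $D$, and for each of them at most $3k/D$ blocks cover all levels. These gaps therefore sum to at most $3kJt(4J)^t/\Lambda\le k/4$.

*Conclusion.* Adding the three bounds gives
$$k-1\le3(1+z)P+12zP+k/4,$$
so $P=\Omega(k/\log\log k)$ for fixed $\epsilon$. For fixed $\epsilon$ we also have $\log k=\Theta(\log n)$, so the two cases differ by a factor $\Omega(\log n/\log\log n)$. A polynomial time algorithm with a ratio of smaller order would distinguish them in time $2^{O(\epsilon N)}$. For small enough $\epsilon$, this contradicts Gap-ETH. ∎

## References

[1] I. Maric and R. D. Yates, "Cooperative multihop broadcast for wireless networks," *IEEE J. Sel. Areas Commun.*, 2004.

[2] Y.-W. Hong and A. Scaglione, "Energy-efficient broadcasting with cooperative transmissions in wireless sensor networks," *IEEE Trans. Wireless Commun.*, 2006.

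[3] J. Chen, L. Jia, X. Liu, G. Noubir, and R. Sundaram, "Minimum energy accumulative routing in wireless networks," *Proc. INFOCOM*, 2005.

[4] S. C. Draper, L. Liu, A. F. Molisch, and J. S. Yedidia, "Cooperative routing for wireless networks using mutual-information accumulation," arXiv:0908.3886.

[5] R. Urgaonkar and M. J. Neely, "Optimal routing with mutual information accumulation in wireless networks," arXiv:1008.4896.

[6] M. Khabbazian and K. Gharouni Saffar, "The gain of energy accumulation in multi-hop wireless network broadcast," arXiv:1907.05517.

[7] M. Baghaie, B. Krishnamachari, and A. F. Molisch, "Algorithmic aspects of energy-delay tradeoff in multihop cooperative wireless networks," arXiv:1102.2825.

[8] P. Klein and R. Ravi, "A nearly best-possible approximation algorithm for node-weighted Steiner trees," *J. Algorithms*, 1995.

[9] G. Calinescu, S. Kapoor, A. Olshevsky, and A. Zelikovsky, "Network lifetime and power assignment in ad hoc wireless networks," *Proc. ESA*, 2003.

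[10] Z. Friggstad, J. Könemann, and M. Shadravan, "A logarithmic integrality gap bound for directed Steiner tree in quasi-bipartite graphs," *Proc. SWAT*, 2016.

[11] R. Raz, "A parallel repetition theorem," *SIAM J. Comput.*, 1998.

[12] I. Dinur, "Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover," ECCC TR16-128, 2016.

[13] E. D. Demaine, U. Feige, M. Hajiaghayi, and M. R. Salavatipour, "Combination can be hard: Approximability of the unique coverage problem," *SIAM J. Comput.*, 2008.

[14] P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, and L. Trevisan, "From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more," *Proc. FOCS*, 2017.

[15] R. Impagliazzo, R. Paturi, and F. Zane, "Which problems have strongly exponential complexity?" *J. Comput. Syst. Sci.*, 2001.

[16] P. Manurangsi and P. Raghavendra, "A birthday repetition theorem and complexity of approximating dense CSPs," *Proc. ICALP*, 2017.

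[17] I. Dinur, "The PCP theorem by gap amplification," *J. ACM*, 2007.
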